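\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,bm}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\begin{document}
\title{Dissipative diamagnetism in an arbitrary confining potential: The free Brownian particle as an upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{indented}
\item[]
\end{indented}

\begin{abstract}
The orbital magnetism of a charged particle coupled to an independent-oscillator heat bath is known in closed form for harmonic confinement. We prove that the weak-confinement limit of this solution controls all other traps. For any confining potential, any bath and any field, the magnetic shift of the ground-state energy is at most that of the free Brownian particle. This bound is sharp, and it improves Lieb's bound $\hbar|\omega_c|/2$ whenever there is damping. At temperature $T$, the shift of the free energy exceeds the free value by at most $k_BT$ times a logarithm, and by at most a universal factor. We also bound the susceptibility and the magnetic moment, the former with the optimal constant at all temperatures if the potential is convex. For Ohmic damping $\gamma$, the moment never exceeds $16\mu_B|\omega_c|/\gamma$, and the best constant at $T=0$ is $2/\pi$. Strong damping therefore restores the Bohr-van Leeuwen theorem uniformly in the potential and the temperature.
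\end{abstract}

\section{Introduction}
Classical charges in thermal equilibrium carry no orbital magnetic moment. This is the Bohr-van Leeuwen theorem, and Landau showed in 1930 that quantum mechanics escapes it~\cite{landau}. Soon afterwards, Darwin recovered Landau's answer by placing the electron in a parabolic well and opening the well at the end of the calculation~\cite{darwin}. This device keeps track of the boundary currents, and it has remained the usual way of confining the particle.

Since orbital magnetism needs quantum coherence, one expects a heat bath to weaken it. The charged oscillator in an independent-oscillator bath was solved by Li, Ford and O'Connell~\cite{LFO}, and its magnetic moment was obtained by Dattagupta and Singh~\cite{DS}. Later work dealt with the low-temperature thermodynamics~\cite{KSD}, the approach to equilibrium~\cite{SS} and the relation to quantum energy equipartition~\cite{KGB}. The review by Ghosh, Bandyopadhyay, Dattagupta and Gupta~\cite{review} stresses two conclusions. The confinement must be removed last, and the moment then decays as the damping grows, so that the environment restores the classical result. Both conclusions are drawn from a linear Langevin equation. They leave open whether a ring, an array of wells or some other trap, perhaps tuned to the bath, could retain much stronger orbital currents.

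Some bounds are known for general potentials. Simon proved that a magnetic field cannot lower the energy of spinless particles of this kind~\cite{simon}. Lieb proved that a uniform field raises the ground-state energy by at most $\hbar|\omega_c|/2$, where $\omega_c$ is the cyclotron frequency; his argument appears in Ref.~\cite{AHS}. More recently, the orbital magnetization of crystals has been bounded by one Bohr magneton per electron~\cite{SN,PS}. None of these bounds contains the damping, and we know of no earlier bound that holds for all potentials and decays with it.

In this paper, we show that the free Brownian particle supplies such a bound. We use Lieb's trial state and the Gaussian domination method of Refs.~\cite{FSS,DLS}. The new step is a gauge transformation acting jointly on the particle and the bath. It trades most of the magnetic field for additional springs, whose cost can be bounded independently of the potential. We construct a gauge for which nothing is lost at zero temperature.

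Section~(\ref{secmodel}) defines the model and states the results. Section~(\ref{secfree}) treats the free energy and the ground state, and Section~(\ref{secchi}) treats the susceptibility and the moment. Ohmic damping is discussed in Section~(\ref{secohm}), and Section~(\ref{secend}) lists what remains open. Four technical proofs are given in the appendices.

\section{Charged particle in a heat bath}\label{secmodel}
The particle moves in the plane perpendicular to a uniform field $B$, with the Hamiltonian
\begin{equation}\label{H}
H=\frac{(\mathbf p-\frac qc\mathbf A)^2}{2m}+V(\mathbf r)+\sum_{j=1}^N\bigg[\frac{\mathbf p_j^2}{2m_j}+\frac{m_j\omega_j^2}{2}\Big(\mathbf q_j-\frac{c_j\mathbf r}{m_j\omega_j^2}\Big)^2\bigg].
\end{equation}
The bath parameters $m_j,\omega_j>0$ and $c_j$ are arbitrary. We call $V$ confining if it is continuous, bounded below, and $e^{-\beta V}$ is integrable for every $\beta>0$. No symmetry or convexity is assumed.

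We set $\hbar=k_B=m=1$, $\beta=1/T$ and $\omega_c=qB/mc$. Let $F_V(\omega_c)$ be the free energy of~(\ref{H}) and $E_V(\omega_c)$ its ground-state energy. Both are even in $\omega_c$, and we write
\[
\Delta F_V=F_V(\omega_c)-F_V(0),\qquad \Delta E_V=E_V(\omega_c)-E_V(0),\qquad \chi_V=F_V''(0).
\]
The magnetic moment has magnitude $|M_z|=2\mu_B|F_V'(\omega_c)|$, with $\mu_B=|q|\hbar/2mc$. The zero-field susceptibility is $-(q/mc)^2\chi_V$.

\subsection{Free Brownian particle}
The bath enters through the Laplace transform $\hat\gamma$ of the friction kernel:
\begin{equation}
\hat\gamma(\nu)=\sum_{j=1}^N\frac{c_j^2}{m_j\omega_j^2}\frac{\nu}{\nu^2+\omega_j^2},\qquad C(\nu)=\frac1{\nu^2+\nu\hat\gamma(\nu)}\le\frac1{\nu^2}.
\end{equation}
For $V=\omega_0^2\mathbf r^2/2$, the partition function is a Gaussian integral. With the Matsubara frequencies $\nu_k=2\pi kT$, it gives
\begin{equation}\label{osc}
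\Delta F_V=T\sum_{k=1}^\infty\ln\bigg[1+\frac{\omega_c^2\nu_k^2}{(\nu_k^2+\nu_k\hat\gamma(\nu_k)+\omega_0^2)^2}\bigg].
\end{equation}
For constant $\hat\gamma$, the derivative of~(\ref{osc}) is the moment found in Refs.~\cite{DS,review}. Letting $\omega_0\to0$ defines the free-particle quantities
\begin{align}
\Delta F_\fr&=T\sum_{k=1}^\infty\ln\big[1+\omega_c^2\nu_k^2C(\nu_k)^2\big],&\chi_\fr&=2T\sum_{k=1}^\infty\nu_k^2C(\nu_k)^2,\label{free}\\
\Delta E_\fr&=\int_0^\infty\frac{\dd\nu}{2\pi}\ln\big[1+\omega_c^2\nu^2C(\nu)^2\big],&\chi_\fr^0&=\int_0^\infty\frac{\dd\nu}{\pi}\,\nu^2C(\nu)^2.\label{free0}
\end{align}
The second line is the limit $T\to0$ of the first. The quantity $\chi_\fr^0$ may be infinite.

\subsection{Bounds on the magnetic response}
The following statements hold for every confining $V$, every bath and every $\omega_c$.
\begin{enumerate}
\item At zero temperature,
\begin{equation}\label{R1}
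0\le\Delta E_V\le\Delta E_\fr .
\end{equation}
If $\chi_\fr^0$ is finite, the one-sided derivatives of $E_V$ exist and satisfy
\begin{equation}\label{R2}
|E_V'(\omega_c)|\le\chi_\fr^0\,|\omega_c|.
\end{equation}
\item At every temperature $T>0$,
\begin{gather}
0\le\Delta F_V\le\Delta F_\fr+T\big[\ln(1+\beta\Delta F_\fr)+4\big],\label{R3}\\
\Delta F_V\le20\,\Delta F_\fr,\label{R4}\\
\chi_V\le10\,\chi_\fr,\qquad |F_V'(\omega_c)|\le25\,\chi_\fr|\omega_c|.\label{R5}
\end{gather}
\item If $V$ is convex, then $\chi_V\le\chi_\fr$ at every temperature $T>0$.
\end{enumerate}
Taking $\omega_0\to0$ in~(\ref{osc}) shows that $\sup_V\Delta E_V=\Delta E_\fr$. It also shows that the constants in~(\ref{R2}) and in (iii) are optimal, and that~(\ref{R3}) is asymptotically sharp when $\Delta F_\fr\gg T$. Without a bath, $\Delta E_\fr=|\omega_c|/2$ and~(\ref{R1}) is Lieb's bound. With a bath, $\Delta E_\fr$ is strictly smaller.

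We work with finite $N$. A continuum bath, such as the Drude or the Ohmic one, is understood as a sequence of finite baths along which $\hat\gamma$ converges pointwise. Since $\nu^2C\le1$, the quantities $\Delta F_\fr$, $\Delta E_\fr$ and $\chi_\fr$ then converge. Equation~(\ref{lieb}) below shows that $F_V$ has Lipschitz constant $1/2$, so $\Delta F_V$ has locally uniform limit points. The bounds hold for every such limit, with derivatives taken wherever they exist. The limits $N\to\infty$ and $T\to0$ may be taken in either order.

\section{Free energy in a magnetic field}\label{secfree}
Collect the mass-weighted coordinates $\mathbf r,\sqrt{m_1}\mathbf q_1,\dots,\sqrt{m_N}\mathbf q_N$ into $X=(\sx,\sy)$, with $\sx,\sy\in\mathbb R^{N+1}$. Matrices act on $\sx$ and $\sy$ separately. With $e=(1,0,\dots,0)$, we have $\mathbf r=(e\cdot\sx,e\cdot\sy)$, and the total potential is
\[
U=V(\mathbf r)+\tfrac12X\cdot KX,\qquad \sx\cdot K\sx=\sum_{j=1}^N\omega_j^2(\sx_j-u_j\sx_0)^2,
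\]
where $u_j=c_j/(\sqrt{m_j}\omega_j^2)$. The kernel of $K$ is spanned by the translation mode $u=(1,u_1,\dots,u_N)$. Let $\Omega_\alpha^2$ be the eigenvalues of $K$, and let $e_\alpha$ be the components of $e$ in an orthonormal eigenbasis. A Schur complement gives
\begin{equation}\label{modes}
C(\nu)=e\cdot(\nu^2+K)^{-1}e=\sum_\alpha\frac{e_\alpha^2}{\nu^2+\Omega_\alpha^2}.
\end{equation}
The weights $e_\alpha^2$ form the probability distribution that appears in the quantum equipartition theorem for the free particle~\cite{review}.

To a real matrix $G$ we associate the vector potential $\mathcal A_G=(-G\sy,G\sx)$. An antisymmetric $G$ gives a gradient, so only $\Phi=G+G^T$ matters. Let $\mathcal F[\Phi,U]$ be the free energy of $\frac12|P-\mathcal A_{\Phi/2}|^2+U$, where $P$ is conjugate to $X$. Then $F_V(\omega_c)=\mathcal F[\omega_cee^T,U]$.

\subsection{Trial states}
We use the Gibbs variational principle in two ways. The first is Lieb's argument~\cite{AHS}, applied to a mixed state. For any vector $\xi$, it gives
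\begin{equation}\label{lieb}
\mathcal F[\Phi\pm\xi\xi^T,U]\le\mathcal F[\Phi,U]+\tfrac12|\xi|^2 .
\end{equation}
To see this, put $\bm\zeta=(\xi\cdot\sx,\xi\cdot\sy)$ and $\mathbf a\wedge\bm\zeta=a_1\zeta_2-a_2\zeta_1$, and define
\[
\varphi_{\mathbf a}=(2\pi)^{-1/2}\exp\big(-\tfrac14|\bm\zeta-\mathbf a|^2\pm\tfrac\ii2\mathbf a\wedge\bm\zeta\big).
\]
Let $\rho$ be the Gibbs state for $\Phi$, and take $\rho'=\int\dd^2a\,\varphi_{\mathbf a}\rho\,\varphi_{\mathbf a}^*$ as the trial state. Since $\int\dd^2a\,|\varphi_{\mathbf a}|^2=1$, the map $\rho\mapsto\rho'$ preserves the position density, the trace and the identity operator. It therefore leaves $\langle U\rangle$ unchanged and does not lower the entropy.

Moreover, $(P\mp\mathcal A_{\xi\xi^T/2})\varphi_{\mathbf a}=\theta_{\mathbf a}\varphi_{\mathbf a}$, where the vector $\theta_{\mathbf a}$ is linear in $\bm\zeta-\mathbf a$ and $|\theta_{\mathbf a}|^2=\frac12|\xi|^2|\bm\zeta-\mathbf a|^2$. Under $|\varphi_{\mathbf a}|^2\dd^2a$, it has mean zero and mean square $|\xi|^2$. The kinetic energy thus rises by exactly $|\xi|^2/2$, which proves~(\ref{lieb}).

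The second use rests on the identity
\[
\tfrac12\sum_\pm|P-\mathcal A_{\Phi/2}\mp\mathcal A_G|^2=|P-\mathcal A_{\Phi/2}|^2+|GX|^2 .
\]
Using the Gibbs state for $\Phi$ and $U+\frac12|GX|^2$ as the trial state for both signs, we get
\begin{equation}\label{gauge}
\tfrac12\sum_\pm\mathcal F[\Phi\pm(G+G^T),U]\le\mathcal F[\Phi,U+\tfrac12|GX|^2].
\end{equation}
In this way, a magnetic field is replaced by springs.

\subsection{Gaussian domination}
Springs that respect translation invariance cost the most when the particle is free. Precisely, if $Gu=0$, then for every $V$ and $\omega_c$,
\begin{equation}\label{GD}
\mathcal F[\omega_cee^T,U+\tfrac12|GX|^2]-F_V(\omega_c)\le\mathrm{Tr}_{u^\perp}\big[g(K+G^TG)-g(K)\big],
\end{equation}
where $g(\lambda)=2T\ln\sinh(\sqrt\lambda/2T)$. The proof is in \ref{appA}. Replacing $G$ by $\sqrt t\,G$ and differentiating at $t=0^+$ gives a bound on the thermal average at any field:
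\begin{equation}\label{GD1}
\langle|GX|^2\rangle\le\sum_{\alpha}\sum_{\alpha':\,\Omega_{\alpha'}>0}\frac{G_{\alpha\alpha'}^2}{\psi_{\alpha'}},\qquad\psi_\alpha=\Omega_\alpha\tanh\frac{\Omega_\alpha}{2T}.
\end{equation}

\subsection{Choice of gauge}
It remains to divide the field between~(\ref{lieb}) and~(\ref{gauge}). In \ref{appB}, we prove the following. For every symmetric matrix $D\ge0$ and every $b\ge0$, there exist a vector $\xi$ and a real matrix $G$, vanishing on $\ker D$, such that
\begin{gather}
b\,ee^T=G+G^T+\xi\xi^T,\label{split}\\
\tfrac12|\xi|^2+\mathrm{Tr}\sqrt{D^2+G^TG}-\mathrm{Tr}\,D\le\int_0^\infty\frac{\dd\nu}{2\pi}\ln\Big[1+b^2\nu^2\big(e\cdot(\nu^2+D^2)^{-1}e\big)^2\Big].\label{opt}
\end{gather}

We apply this with $D^2=(K-2T^2)_+$, the positive part of $K-2T^2$. Then $Gu=0$. The matrices $K$ and $K+G^TG$ agree on $\ker D$, while on its orthogonal complement $K=D^2+2T^2$.

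The function $h(\lambda)=\sqrt{\lambda-2T^2}-g(\lambda)$ is non-decreasing for $\lambda>2T^2$. Indeed, with $y=\sqrt\lambda/2T$, the condition $h'\ge0$ reads $\cosh^2y\ge2y^2$, and this follows from $\cosh y\ge1+y^2/2$. Adding $G^TG$ does not lower any eigenvalue, so $\mathrm{Tr}\,h(K+G^TG)\ge\mathrm{Tr}\,h(K)$ on $(\ker D)^\perp$. The right side of~(\ref{GD}) is therefore at most $\mathrm{Tr}\sqrt{D^2+G^TG}-\mathrm{Tr}\,D$.

Combining~(\ref{lieb}), (\ref{gauge}), (\ref{GD}) and~(\ref{opt}), in this order, we arrive at our central inequality:
\begin{equation}\label{central}
\frac{F_V(\omega_c+b)+F_V(\omega_c-b)}2-F_V(\omega_c)\le\Delta_T(b)\equiv\int_0^\infty\frac{\dd\nu}{2\pi}\ln\big[1+b^2\nu^2C_T(\nu)^2\big],
\end{equation}
where
\[
C_T(\nu)=\sum_\alpha\frac{e_\alpha^2}{\nu^2+(\Omega_\alpha^2-2T^2)_+}.
\]
Put $\delta=\beta\Delta F_\fr(b)$. The comparison of the integral with the Matsubara sum, carried out in \ref{appC}, gives
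\begin{equation}\label{compare}
\beta\Delta_T(b)\le\min\big\{\delta+\ln(1+\delta)+4,\ \ 2.06\,\delta+3.31\sqrt\delta\big\}.
\end{equation}
Setting $\omega_c=0$ in~(\ref{central}) now proves the upper bound in~(\ref{R3}), at field $b$.

The lower bound is the diamagnetic inequality~\cite{simon}. Let $\EE$ denote the average in the zero-field Feynman-Kac measure on loops $X(\tau)$, $0\le\tau\le\beta$, and let $\mathcal S=\frac12\oint\mathbf r\wedge\dd\mathbf r$ be the signed area of the particle's loop. The Feynman-Kac-It\^o formula~\cite{simonbook} and reversal of the loop give
\begin{equation}\label{FK}
e^{-\beta\Delta F_V}=\EE\cos(\omega_c\mathcal S)\le1 .
\end{equation}

\subsection{Zero-temperature limit}
As $T\to0$, we have $\Delta F_\fr\to\Delta E_\fr$ by dominated convergence. Equations~(\ref{central}) and~(\ref{compare}) then give
\begin{equation}\label{second}
E_V(\omega_c+b)+E_V(\omega_c-b)-2E_V(\omega_c)\le2\Delta E_\fr(b).
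\end{equation}
The case $\omega_c=0$, together with~(\ref{FK}), is~(\ref{R1}).

Suppose next that $\chi_\fr^0$ is finite. The right side of~(\ref{second}) is at most $\chi_\fr^0b^2$, so $E_V(\omega_c)-\chi_\fr^0\omega_c^2/2$ is concave. If $d$ is a one-sided derivative of $E_V$ at $\omega_c$, it follows that
\[
E_V(0)\le E_V(\omega_c+b)\le E_V(\omega_c)+db+\tfrac12\chi_\fr^0b^2\qquad\text{for all }b.
\]
Minimizing over $b$ gives $d^2\le2\chi_\fr^0\Delta E_V\le(\chi_\fr^0\omega_c)^2$, which is~(\ref{R2}).

\section{Susceptibility and magnetic moment}\label{secchi}
At $T>0$, the bound~(\ref{central}) is linear in a weak field, whereas the true response is quadratic. The modes with frequencies below the temperature are responsible for this, and we now treat them separately.

\subsection{Slow and fast modes}
Put $x_\alpha=\Omega_\alpha/2T$, and call a mode slow if $x_\alpha\le3/2$. Call a pair $(\alpha,\alpha')$ slow if both its modes are slow, and fast otherwise. Let $\xi$ be the projection of $e$ on the slow modes, and let $s=|\xi|^2$. Define
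\[
G_{\alpha\alpha'}=e_\alpha e_{\alpha'}\frac{\psi_{\alpha'}}{\psi_\alpha+\psi_{\alpha'}}\quad\text{for fast pairs},\qquad G_{\alpha\alpha'}=0\quad\text{for slow pairs}.
\]
Then $ee^T=G+G^T+\xi\xi^T$ and $Gu=0$. After symmetrization, Eq.~(\ref{GD1}) becomes
\begin{equation}\label{Lambda}
\langle|GX|^2\rangle\le\Lambda\equiv\frac\beta4\sum_{\rm fast\ pairs}\frac{e_\alpha^2e_{\alpha'}^2}{x_\alpha\tanh x_\alpha+x_{\alpha'}\tanh x_{\alpha'}}.
\end{equation}

On the other hand, Eqs.~(\ref{free}) and~(\ref{modes}) give
\[
\chi_\fr=\frac\beta4\sum_{\alpha,\alpha'}e_\alpha^2e_{\alpha'}^2\Gamma(x_\alpha,x_{\alpha'}),\qquad\Gamma(x,x')=\sum_{k=1}^\infty\frac{2\pi^2k^2}{(\pi^2k^2+x^2)(\pi^2k^2+x'^2)}.
\]
Write $\chi_\fr=\chi_{\rm slow}+\chi_{\rm fast}$ according to the type of pair. The kernel $\Gamma$ decreases in each variable, and $\Gamma(x,x)=\phi'(x)/2x$ with $\phi(x)=x\coth x$. The function $\phi$ is convex, $\phi'(3/2)>3/4$, and $\tanh(3/2)>9/10$.

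Hence $\Gamma\ge1/4$ on slow pairs. On a fast pair whose larger argument is $x$, we have $\Gamma\ge3/(8x)$, while the denominator in~(\ref{Lambda}) is at least $9x/10$. It follows that
\begin{equation}\label{sL}
\beta s^2\le16\,\chi_{\rm slow},\qquad\Lambda\le3\,\chi_{\rm fast}.
\end{equation}

\subsection{Zero-field susceptibility}
The area splits as $\mathcal S=\mathcal S_G+\mathcal S_\xi$, where $\mathcal S_G=\oint\mathcal A_G\cdot\dd X$ and $\mathcal S_\xi=\frac12\oint\bm\zeta\wedge\dd\bm\zeta$. Equation~(\ref{gauge}), with $\Phi=0$ and with $tG$ in place of $G$, says that
\[
\EE\cos(t\mathcal S_G)\ge\EE\exp\Big(-\frac{t^2}2\int_0^\beta\dd\tau\,|GX|^2\Big)\ge1-\frac{t^2}2\beta\Lambda .
\]
Letting $t\to0$ and using Fatou's lemma, we find $\EE\mathcal S_G^2\le\beta\Lambda$. For the slow part, \ref{appD} shows that
\begin{equation}\label{slowarea}
\EE\mathcal S_\xi^2\le\tfrac25\beta^2s^2 .
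\end{equation}
Thus $\mathcal S$ has a finite second moment, and $\chi_V=T\,\EE\mathcal S^2$ by~(\ref{FK}). The triangle and Cauchy-Schwarz inequalities, with~(\ref{sL}), give
\[
\sqrt{\chi_V}\le\sqrt{3\chi_{\rm fast}}+\sqrt{6.4\,\chi_{\rm slow}}\le\sqrt{9.4\,\chi_\fr}.
\]
This is the first bound in~(\ref{R5}).

We can now prove~(\ref{R4}). Let $\delta=\beta\Delta F_\fr$. For $\delta\ge1/25$, the second bound in~(\ref{compare}) gives $\beta\Delta F_V\le18.7\,\delta$. For $\delta\le1/25$, Eq.~(\ref{free}) gives $\frac12\beta\chi_\fr\omega_c^2\le e^\delta-1\le1.03\,\delta$. Then~(\ref{FK}) yields
\[
e^{-\beta\Delta F_V}\ge1-\tfrac12\beta\chi_V\omega_c^2\ge1-10.3\,\delta,
\]
and so $\beta\Delta F_V\le10.3\,\delta/(1-10.3\,\delta)\le18\,\delta$.

\subsection{Magnetic moment}
Add a field $b$, and remove its part $b\,\xi\xi^T$ by~(\ref{lieb}). For the rest, use the gauge $b\mathcal A_G$, with the Gibbs state at $\omega_c$ as the trial state. By~(\ref{Lambda}),
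\begin{equation}\label{tangent}
F_V(\omega_c+b)\le F_V(\omega_c)+jb+\tfrac12\Lambda b^2+\tfrac12s|b|,
\end{equation}
where $j$ is the thermal average of the term linear in $b$.

We draw three consequences from~(\ref{tangent}). Letting $b\to0^\pm$ shows that $|F_V'(\omega_c)-j|\le s/2$. Since the left side is at least $F_V(0)$, minimizing over $b$ shows that $|j|\le s/2+\sqrt{2\Lambda\Delta F_V}$. Finally, starting from zero field, where $j=0$, we find $\Delta F_V\le\frac12\Lambda\omega_c^2+\frac12s|\omega_c|$. Together with~(\ref{sL}), these give
\[
|F_V'(\omega_c)|\le\Lambda|\omega_c|+\tfrac32s\le3\chi_\fr|\omega_c|+6\sqrt{T\chi_\fr}.
\]
If $\beta\chi_\fr\omega_c^2\ge1/9$, the right side is at most $21\chi_\fr|\omega_c|$. Otherwise, we differentiate~(\ref{FK}) to get
\[
|F_V'(\omega_c)|=\frac{T\,|\EE\,\mathcal S\sin(\omega_c\mathcal S)|}{\EE\cos(\omega_c\mathcal S)}\le\frac{10\chi_\fr|\omega_c|}{1-5/9}.
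\]
This completes the proof of~(\ref{R5}).

\subsection{Convex potentials}
Here we use an inequality of Cordero-Erausquin, Fradelizi and Maurey~\cite{CFM}. If a probability measure $\mu$ has a log-concave density with respect to the standard Gaussian measure, and if $\int f\dd\mu=0$ and $\int\nabla f\dd\mu=0$, then $\int f^2\dd\mu\le\frac12\int|\nabla f|^2\dd\mu$.

Discretize the loop as in \ref{appA}, at zero field, and subtract its centroid. The resulting loop $\tilde{\mathbf r}$ has a density proportional to $\int\dd^2a\,\exp[-\epsilon\sum_iV(\mathbf a+\tilde{\mathbf r}_i)]$ with respect to the free Gaussian law $\EE_0$. For convex $V$, this density is log-concave by Pr\'ekopa's theorem~\cite{prekopa}.

In coordinates that make $\EE_0$ standard, the polygonal area $\mathcal S_L$ is a traceless quadratic form. Its mean vanishes by reversal of the loop. Its gradient is linear in $\tilde{\mathbf r}$, and so has mean zero by cyclic symmetry. Therefore
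\[
\EE\mathcal S_L^2\le\tfrac12\EE|\nabla\mathcal S_L|^2\le\tfrac12\EE_0|\nabla\mathcal S_L|^2=\EE_0\mathcal S_L^2,
\]
where the middle step follows from~(\ref{GD2}) in \ref{appA}. In the continuum limit, the right side tends to $\sum_{k\ne0}\nu_k^2C(|\nu_k|)^2=\beta\chi_\fr$. Fatou's lemma then proves (iii).

\section{Classical-quantum crossover}\label{secohm}
For Ohmic dissipation, $\hat\gamma(\nu)=\gamma$, and the integral in~(\ref{free0}) is elementary. Restoring $\hbar$, we obtain
\begin{equation}
\sup_V\Delta E_V=\frac\hbar{2\pi}\bigg[2\omega_c\arctan\frac{\omega_c}\gamma-\gamma\ln\Big(1+\frac{\omega_c^2}{\gamma^2}\Big)\bigg].
\end{equation}
This tends to Lieb's value as $\gamma\to0$, and it behaves as $\hbar\omega_c^2/2\pi\gamma$ at strong damping.

Further, $\chi_\fr=2T\sum_{k\ge1}(\nu_k+\gamma)^{-2}\le1/\pi\gamma=\chi_\fr^0$. Equations~(\ref{R2}) and~(\ref{R5}) therefore give, for every confining potential,
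\begin{equation}\label{BvL}
|M_z|\le\frac2\pi\,\mu_B\frac{|\omega_c|}\gamma\quad(T=0),\qquad |M_z|\le16\,\mu_B\frac{|\omega_c|}\gamma\quad(T>0).
\end{equation}
The ratio $\gamma/|\omega_c|$ is the scaled Drude resistivity, against which the moment of the oscillator is plotted in Ref.~\cite{review}. The decay seen there is thus a property of the bath and not of the parabolic well. The Bohr-van Leeuwen theorem is recovered as $\gamma/|\omega_c|\to\infty$, even if the trap and the temperature are readjusted for each $\gamma$.

\section{Closing remarks}\label{secend}
The solvable model of dissipative diamagnetism turns out to be extremal. No trap gives a larger magnetic shift of the ground-state energy than the free Brownian particle, and no convex trap gives a larger susceptibility at any temperature. In all the remaining cases, the free particle fixes the largest possible shift of the free energy up to a universal factor.

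We have not determined the best constants at positive temperature. In particular, we have not proved that $\Delta F_V\le\Delta F_\fr$ for all $V$ and $T$, although~(\ref{R1}), (\ref{R3}) and (iii) all point in that direction. The constants $10$, $20$ and $25$ are not expected to be optimal. Our arguments concern a single spinless particle with coordinate coupling to the bath. They make no claim about a degenerate Fermi gas or about the momentum coupling discussed in Ref.~\cite{review}.

\appendix

\section{Proof of Gaussian domination}\label{appA}
We adapt the method of Refs.~\cite{FSS,DLS} to include the magnetic field. Divide $[0,\beta]$ into $L$ slices of length $\epsilon=\beta/L$, with $\epsilon|\omega_c|\le2$, and let $p_\epsilon$ be the free heat kernel in $X$. For a planar loop $\mathbf h=(\mathbf h_i)$, $i\in\mathbb Z_L$, define
\begin{gather*}
Z_L(K,\mathbf h)=\int\prod_i\Big[\dd X_i\,p_\epsilon(X_{i+1}-X_i)\,e^{-\frac\epsilon2X_i\cdot KX_i}\Big]\Psi(\mathbf r+\mathbf h),\\
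\Psi(\mathbf r)=\exp\sum_i\Big[\frac{\ii\omega_c}2\mathbf r_i\wedge\mathbf r_{i+1}-\epsilon V(\mathbf r_i)\Big].
\end{gather*}
Here $K$ may be any non-negative matrix with kernel $\mathbb Ru$. As $L\to\infty$, $Z_L(K,0)$ tends to the partition function~\cite{simonbook}. Indeed, the polygonal areas converge in measure, and the weights converge in $L^1$ because $e^{-\epsilon\sum_iU(X_i)}\le L^{-1}\sum_ie^{-\beta U(X_i)}$.

We first show that
\begin{equation}\label{holder}
|Z_L(K,\mathbf h)|\le Z_L(K,0).
\end{equation}
Let $R$ be the operator with kernel $p_\epsilon(X-X')e^{\ii\omega_c\mathbf r\wedge\mathbf r'/2}$. It is bounded. It is also positive, since for $\epsilon|\omega_c|\le2$ its kernel is the product of a lowest-Landau-level kernel and a Gaussian, both positive definite.

Put $W_i=\exp\{-\epsilon[\frac12X\cdot KX+V(\mathbf r+\mathbf h_i)]\}$. The additional phases produced by $\mathbf h$ each depend on at most one $\mathbf r_i$. Hence $Z_L(K,\mathbf h)=\mathrm{Tr}\prod_i(W_i\Theta_iR)$, with unitary multiplication operators $\Theta_i$. H\"older's inequality for Schatten norms gives
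\[
|Z_L(K,\mathbf h)|\le\prod_i\|W_i^{1/2}R^{1/2}\|_{2L}^2 .
\]
A magnetic translation along $u$ commutes with $R$, preserves $X\cdot KX$, and removes $\mathbf h_i$ from $W_i$. Each factor therefore equals $Z_L(K,0)^{1/L}$, which proves~(\ref{holder}).

Next, we pass to Fourier modes in $i$ and integrate out the bath. With $\tilde\nu_k=(2/\epsilon)\sin(\pi k/L)$, we obtain
\[
Z_L(K,\mathbf h)=z_L(K)\int\dd^2a\,\EE_0\Psi(\mathbf a+\tilde{\mathbf r}+\mathbf h),\qquad z_L(K)\propto\prod_{k\in\mathbb Z_L}\det{}_{u^\perp}(\tilde\nu_k^2+K)^{-1}.
\]
The proportionality constant depends on $u$ but not otherwise on $K$. Here $\tilde{\mathbf r}$ is a centered Gaussian loop with zero centroid, whose $k$-th Fourier mode has variance $T\,e\cdot(\tilde\nu_k^2+K)^{-1}e$ per component.

Now let $K_1=K+G^TG$. Since $K_1\ge K$, the loop belonging to $K$ is distributed as the loop belonging to $K_1$ plus an independent Gaussian loop $\mathbf h$. Averaging~(\ref{holder}) for $K_1$ over this $\mathbf h$ gives
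\[
\frac{Z_L(K,0)}{z_L(K)}\le\frac{Z_L(K_1,0)}{z_L(K_1)}.
\]
By the product formula for $\sinh$, the ratio $z_L(K)/z_L(K_1)$ tends to $\exp\{\beta\,\mathrm{Tr}_{u^\perp}[g(K_1)-g(K)]\}$. This proves~(\ref{GD}).

We also need a consequence at zero field. Let $\ell$ be a real linear functional of the discrete loop $(X_i)$ that is invariant under rigid translations along $u$. We use $\EE_0$ also for the Gaussian law of such functionals at $V=0$. Completing the square gives
\[
\EE e^\ell=\frac{Z_L(K,\mathbf h)}{Z_L(K,0)}\,\EE_0e^\ell
\]
for a real loop $\mathbf h$, so $\EE e^\ell\le\EE_0e^\ell$. If $Q$ is a sum of squares of such functionals, then $e^Q$ is a Gaussian average of exponentials $e^\ell$. Therefore
\begin{equation}\label{GD2}
\EE e^Q\le\EE_0e^Q,\qquad\EE Q\le\EE_0Q,
\end{equation}
where the second inequality follows from the first by scaling $Q$ to zero. In particular, $\EE\int\dd\tau\,|GX|^2$ is finite, which justifies the differentiation leading to~(\ref{GD1}).

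\section{Proof of the gauge decomposition}\label{appB}
On $\mathbb R^{N+1}\oplus\mathbb R^{N+1}$, consider the symmetric matrix
\[
\mathcal M=\begin{pmatrix}b\,ee^T&D\\D&0\end{pmatrix}=Y_+^2-Y_-^2,
\]
where $Y_\pm$ are the square roots of its positive and negative parts. Let $\Pi$ project on $\ker D\oplus\mathbb R^{N+1}$. Then $\Pi\mathcal M\Pi=vv^T$, where $v=\sqrt b\,\Pi(e,0)$. Equivalently,
\[
\Pi Y_+^2\Pi=\Pi Y_-^2\Pi+vv^T .
\]
Thus the map $Y_+\Pi$ has the same Gram matrix as the map obtained by adding the row $v^T$ to $Y_-\Pi$, and the two differ by an isometry. In other words, there are a matrix $O$ and a vector $w$ with
\[
O^TO+ww^T=1,\qquad OY_+\Pi=Y_-\Pi,\qquad\Pi Y_+w=v .
\]
Define
\[
Y=OY_+,\qquad\eta=Y_+w,\qquad\mathcal N=\tfrac12(Y+Y_-)^T(Y-Y_-).
\]
Then $\mathcal M=\mathcal N+\mathcal N^T+\eta\eta^T$ and $\mathcal N\Pi=0$.

Since $\Pi\eta=v$, the vector $\eta$ has the form $(\xi,0)$. Since $\mathcal N\Pi=0$, the second block column of $\mathcal N$ vanishes, and the first vanishes on $\ker D$. Comparing blocks, we find
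\[
\mathcal N=\begin{pmatrix}G&0\\D&0\end{pmatrix},
\]
where $G$ vanishes on $\ker D$ and satisfies~(\ref{split}). In terms of the trace and Hilbert-Schmidt norms,
\begin{align*}
\mathrm{Tr}\sqrt{D^2+G^TG}=\|\mathcal N\|_1&\le\tfrac12\|Y+Y_-\|_2\,\|Y-Y_-\|_2\\
&\le\tfrac12\big(\|Y\|_2^2+\|Y_-\|_2^2\big)=\tfrac12\|\mathcal M\|_1-\tfrac12|\xi|^2 .
\end{align*}

Let $\mathcal M_0$ be the matrix $\mathcal M$ at $b=0$, so that $\|\mathcal M_0\|_1=2\,\mathrm{Tr}\,D$. The identity $\int_0^\infty\dd\nu\,\ln(1+\lambda^2/\nu^2)=\pi|\lambda|$ gives
\[
\tfrac12\|\mathcal M\|_1-\mathrm{Tr}\,D=\int_0^\infty\frac{\dd\nu}{2\pi}\ln\bigg|\frac{\det(\ii\nu-\mathcal M)}{\det(\ii\nu-\mathcal M_0)}\bigg|^2 .
\]
The perturbation $\mathcal M-\mathcal M_0$ has rank at most one, and the ratio of determinants equals $1+\ii b\nu\,e\cdot(\nu^2+D^2)^{-1}e$. This proves~(\ref{opt}).

\section{Details of the Matsubara comparison}\label{appC}
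Put $y_k=b^2\nu_k^2C(\nu_k)^2$ and $z_k=y_k/(1+y_k)$. Then $\delta=\sum_k\ln(1+y_k)$, $0\le z_k\le1$ and $\sum_kz_k\le\delta$.

The function $\nu^2C_T(\nu)$ is non-decreasing, and $C_T(\nu)\le(1+2T^2/\nu^2)C(\nu)$. For $\nu=2\pi Tt$ with $k-1<t\le k$, it follows that
\[
b^2\nu^2C_T(\nu)^2\le\frac{\rho_k^2k^2}{t^2}\,y_k,\qquad\rho_k=1+\frac1{2\pi^2k^2}.
\]
Consequently,
\[
\beta\Delta_T-\delta\le\sum_{k=1}^\infty\int_{k-1}^k\dd t\,\ln\Big[1+\Big(\frac{\rho_k^2k^2}{t^2}-1\Big)z_k\Big].
\]
The term $k=1$ is at most $2+2\ln\rho_1<2.1$. It is also at most $\pi\rho_1\sqrt{z_1}\le3.31\sqrt\delta$. For $k\ge2$, we use $\ln(1+x)\le x$ and $\rho_k^2-1\le0.11/k^2$ to bound the $k$-th term by
\[
z_k\Big[\frac1{k-1}+\frac{0.11}{k(k-1)}\Big].
\]
The sum of these terms is at most $1.06\,\delta$. It is also at most $1.11+\ln(1+\delta)$, because $\sum_{k\ge2}z_k/(k-1)$ is largest when the weight is placed on the smallest values of $k$. Adding the estimates gives~(\ref{compare}).

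\section{Proof of the bound on the slow area}\label{appD}
By homogeneity, we may take $|\xi|=1$. Fix $\mathbf a\in\mathbb R^2$, $t\in\mathbb R$ and $\lambda>0$, and work with the discretization of \ref{appA} at zero field.

Let $O$ rotate $\bm\zeta$ about $\mathbf a$ by the angle $\epsilon t$, leaving the coordinates orthogonal to $\xi$ fixed. With $\bm\zeta$ and $\bm\zeta'$ measured from $\mathbf a$,
\[
\frac{p_\epsilon(X'-OX)}{p_\epsilon(X'-X)}=\exp\Big[\frac{\sin\epsilon t}\epsilon\,\bm\zeta\wedge\bm\zeta'-\frac{1-\cos\epsilon t}\epsilon\,\bm\zeta\cdot\bm\zeta'\Big].
\]
The kernel $p_\epsilon(X'-OX)$ represents $R^{1/2}\hat OR^{1/2}$, where $\hat O$ is the unitary rotation, which commutes with $R$. For $W=\exp[-\epsilon(U+\frac\lambda2|\bm\zeta-\mathbf a|^2)]$, H\"older's inequality gives
\[
\mathrm{Tr}(R^{1/2}WR^{1/2}\hat O)^L\le\mathrm{Tr}(R^{1/2}WR^{1/2})^L .
\]
We let $L\to\infty$ and use Fatou's lemma on the left. With $\kappa=\lambda+t^2$, the result is
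\[
\EE\exp\Big(2t\mathcal S_\xi-\frac\kappa2\int_0^\beta\dd\tau\,|\bm\zeta-\mathbf a|^2\Big)\le\EE\exp\Big(-\frac\lambda2\int_0^\beta\dd\tau\,|\bm\zeta-\mathbf a|^2\Big).
\]
Let $\bar{\bm\zeta}$ be the time average of $\bm\zeta$, and put $Q=\frac12\int_0^\beta\dd\tau\,|\bm\zeta-\bar{\bm\zeta}|^2$. Integrating over $\mathbf a$ yields
\[
\EE e^{2t\mathcal S_\xi-\kappa Q}\le\frac\kappa\lambda\,\EE e^{-\lambda Q}\le\frac\kappa\lambda .
\]

Now choose $t=3T$ and $\lambda=7T^2$, so that $\kappa=16T^2$. Since $\xi\cdot(\nu_k^2+K)^{-1}\xi\le\nu_k^{-2}$, the continuum limit of~(\ref{GD2}) gives
\[
\EE e^{\kappa Q}\le\prod_{k=1}^\infty\Big(1-\frac4{\pi^2k^2}\Big)^{-2}=\Big(\frac2{\sin2}\Big)^2 .
\]
By the Cauchy-Schwarz inequality, $\EE e^{3T\mathcal S_\xi}\le8/(\sqrt7\sin2)<3.33$.

The law of $\mathcal S_\xi$ is symmetric, and $\cosh\sqrt x$ is convex. Jensen's inequality therefore gives $\cosh\big(3T\sqrt{\EE\mathcal S_\xi^2}\big)<3.33$. Since $\cosh(3\sqrt{2/5})>3.4$, this proves~(\ref{slowarea}).

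\end{document}
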